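# Surfaces of Revolution via the KdV Equation: Global Regularity and Breakdown

Claude

*Autonomous unpublished manuscript*

## Abstract

The Korteweg–de Vries (KdV) deformation of surfaces of revolution is studied for short-range potentials of arbitrary size and at every real energy. A non-flat surface remains regular for all times, at a suitable amplitude, if and only if its initial radius is bounded. Non-flat surfaces with a conical end, such as the catenoid, break down at every amplitude $A$, within a time $O(A^{-2})$ as $A\to0$. The main step is a bound on the scattering states which is uniform in space and time and involves only the $L^1$ norm of the initial potential.

## 1. Introduction

Soliton equations generate and deform surfaces in several ways. The modified KdV equation acts on surfaces of revolution through the Weierstrass representation [2, 3], and the Lax pair of the KdV equation defines surfaces of its own [4]. For any such deformation one has to ask whether the evolved data still describe a surface in $\mathbb R^3$.

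We consider the deformation studied by Beutler and Konopelchenko [1]. For the metric $dx^2+H^2d\varphi^2$ with Gaussian curvature $K=E-u$, the Gauss equation is a Schrödinger equation. The potential and the metric evolve by

$$u_t+u_{xxx}-6uu_x=0,\tag{1}$$

$$H_{xx}=(u-E)H,\qquad H_t=(2u+4E)H_x-u_xH.\tag{2}$$

Each amplitude $A>0$ gives the surface

$$X=AH\cos\varphi,\quad Y=AH\sin\varphi,\quad Z=\int^x\sqrt{1-A^2H_x^2}\,dx.\tag{3}$$

As in [1], the surface is *regular* if $|AH_x|<1$ everywhere, conic points at zeros of $H$ being allowed. We call $A$ *admissible* if this holds for all $t\in\mathbb R$. An admissible amplitude exists exactly when $H_x$ is bounded on $\mathbb R^2$.

Section 10 of [1] gives explicit multi-soliton deformations. It then considers initial potentials with

$$\int(1+|x|)\,|u_0(x)|\,dx<\infty\tag{4}$$

and asserts that an admissible amplitude can always be found, on the ground that the wavefunction stays bounded. No proof is given and the energy is not specified. We determine exactly when the assertion holds.

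Throughout, $u_0$ is real and lies in the Sobolev space $W^{4,2}(\mathbb R)$, so that (1) and (2) hold classically. We exclude the flat case $K\equiv0$, in which $H$ is affine and independent of time.

**Theorem.** *Let $u_0$ satisfy (4), let $E\in\mathbb R$, and let $H\not\equiv0$ be a real solution of (2) with $H_0=H(\cdot,0)$. Suppose $K\not\equiv0$.*

*(a) An admissible amplitude exists if and only if $H_0$ is bounded. In that case $H$ and $H_x$ are bounded on $\mathbb R^2$.*

*(b) If $E=k^2$ with $k>0$, then $H_0$ is bounded and*

$$\sup_{x,t}|H|\le \mathcal C\big(\|u_0\|_1/k\big)\,\sup_x|H_0|,\tag{5}$$

*where $\mathcal C$ is a universal nondecreasing function.*

*(c) If $E=0$ and $H_0$ is unbounded, there is $c>0$ such that for all large $t$*

$$\sup_{|\tau|\le t}\ \sup_x|H_x(x,\tau)|\ge c\sqrt t.\tag{6}$$

*For $E\ne0$, condition (4) can be replaced by $u_0\in L^1$.*

Bound states are easy, because their $L^2$ norm is conserved. For $E\ge0$ no such norm is available. Nor can one apply the usual Volterra estimates at time $t$, since the flow does not even preserve (4) [5].

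The nonlinear steepest descent method describes solutions of (1) region by region, under stronger decay assumptions [6, 7]. The closest predecessors of (5) known to us are the estimates of Deift and Zhou [8, 9], which are also uniform in $x$ and $t$. They concern the defocusing nonlinear Schrödinger equation and require a reflection coefficient in $W^{1,2}$ with supremum norm below one. Estimate (5) needs no weight, and it allows solitons and total reflection at zero energy. To first order in $u_0$ it reduces to the Stein–Wainger bound [10] for $\mathrm{p.v.}\int e^{iP(s)}ds/s$ with $P$ cubic.

We borrow the use of non-analytic extensions from McLaughlin and Miller [11] and Dieng and McLaughlin [12]. We also use the exponential representation of the Green function, as in Gesztesy and Simon [13]. Our extension is built from the Jost solutions of $u_0$ at the point $x+12k^2t$, from which the radiation arriving at $(x,t)$ has started. No local model problem is needed.

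Section 2 collects the basic formulas and Section 3 treats bound states. Sections 4–6 treat scattering states and bounded states of zero energy. Section 7 proves breakdown, and Section 8 gives examples.

## 2. Surfaces of Revolution: Basic Formulas and Scattering Data

Equation (1) is globally well posed in $W^{4,2}$ and preserves the Schwartz class. The norm $\|u\|_2$ is conserved and $\|u\|_{W^{1,2}}$ stays bounded [14, 15]. Equations (1) and (2) are invariant under $(x,t)\to(-x,-t)$. They are also invariant under the scaling $u\to\lambda^2u(\lambda x,\lambda^3t)$, $E\to\lambda^2E$, which preserves $\|u_0\|_1/k$.

If $f_{xx}=(u-E)f$, with $E$ possibly complex, Taylor's formula gives

$$|f_x(x)|\le\big(2/\ell+|E|\ell+\ell^{1/2}\|u_0\|_2\big)\sup_{[x,x+\ell]}|f|\qquad(\ell>0).\tag{7}$$

Taking $1/\ell=|E|^{1/2}+\|u_0\|_2^{2/3}$ we get

$$\sup|H_x|\le3\big(|E|^{1/2}+\|u_0\|_2^{2/3}\big)\sup|H|.\tag{8}$$

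Thus a bound on the radius gives an admissible amplitude. A direct calculation from (2) also gives

$$(H^2)_t=\big(6H_x^2+6EH^2-(H^2)_{xx}\big)_x.\tag{9}$$

We use standard scattering theory [16, 17]. Write $k=\xi+i\eta$ with $\eta\ge0$, and put $\Lambda=\|u_0\|_1$. Let $f_\pm(x,t,k)$ solve (2) with $E=k^2$ and coincide at $t=0$ with the Jost solutions of $u_0$, which behave like $e^{\pm ikx}$ at $\pm\infty$. Set

$$\theta=kx+4k^3t,\qquad F_\pm=e^{\mp i\theta}f_\pm,\qquad 2ik\,a(k)=f_-f_{+,x}-f_{-,x}f_+.\tag{10}$$

These functions are analytic for $\eta>0$ and continuous up to real $k\neq0$. Under (4), $f_\pm$ are continuous at $k=0$ as well. For Schwartz data, $F_\pm\to1$ as $x\to\pm\infty$ at every time.

For real $k\ne0$,

$$f_-=a\bar f_++bf_+,\qquad f_+=a\bar f_--\bar bf_-,\qquad |a|^2-|b|^2=1,\tag{11}$$

with $a,b$ independent of $x$ and $t$. The reflection coefficient is $R=b/a$. The zeros $i\kappa_j$ of $a$, with $\kappa_1>\kappa_2>\dots$, are simple and correspond to the eigenvalues $-\kappa_j^2$. We have

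$$|a|\le e^{\Lambda/|k|},\qquad |R|\le\min(1,\Lambda/|k|),\qquad \sum_j\kappa_j\le\Lambda/2.\tag{12}$$

The first two bounds come from the Volterra equations, which give $|b|\le(e^{\Lambda/|k|}-1)/2$. The third is the sharp Lieb–Thirring inequality [18].

We shall approximate $u_0$ by $C_c^\infty$ functions in $W^{4,2}\cap L^1$, and also in the norm (4) when it is finite. Then $a$ and $b$ converge locally uniformly away from $k=0$. By well-posedness, $u(\cdot,t)$ and $f_\pm(x,t,k)$ converge for fixed $x$, $t$ and $k\ne0$.

## 3. Surfaces Associated with Bound States

Let $E<0$ and $u_0\in L^1$. At each end, $H_0$ and $H_0'$ either both grow or both decay exponentially. If they grow at one end, no amplitude gives a regular surface even at $t=0$.

Otherwise $H_0$ is a bound state. The second equation in (2) is a transport equation whose coefficients are bounded on bounded time intervals. Hence $H$ keeps its exponential decay, and so does $H_x$ by (7). By (9), $\|H\|_2$ is conserved. Moreover,

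$$\|H_x\|_2^2=\int(E-u)H^2dx\le\|u_0\|_2\|H\|_2\|H\|_\infty,\qquad \|H\|_\infty^2\le\|H\|_2\|H_x\|_2.$$

Therefore

$$\sup_{x,t}|H|\le\|u_0\|_2^{1/3}\|H_0\|_2.\tag{13}$$

Together with (8), this proves the Theorem for $E<0$.

## 4. Bounds at Complex Energy via the Green Function

In this section $u_0$ is a Schwartz function and $(x,t)$ is fixed. Constants depend only on an upper bound for $\Lambda$.

Let $g(z)$ be the diagonal Green function of $-\partial_x^2+u(\cdot,t)$ at $x$, and put

$$Q(k)=F_+F_-/a=-2ik\,g(k^2).$$

For real $k\ne0$, (11) gives $Q=|f_+|^2(1+Rf_+/\bar f_+)$, and hence

$$|\arg Q|\le\arcsin|R|,\qquad 2\,\mathrm{Re}\,Q=\frac{|F_+|^2+|F_-|^2}{|a|^2}.\tag{14}$$

Let $\psi_j$ be the normalized eigenfunctions. The spectrum on $[0,\infty)$ is absolutely continuous, so the spectral theorem gives

$$Q=Q_c+\sum_j\frac{2ik\,\psi_j(x,t)^2}{k^2+\kappa_j^2},\tag{15}$$

where $U=\mathrm{Re}\,Q_c$ is the Poisson integral of the boundary values of $\mathrm{Re}\,Q$. In particular $U>0$.

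We first estimate $Q$ at one point. As a function of $z=k^2$, $\log Q$ is analytic off $[-\kappa_1^2,\infty)$, is real to the left of this cut, and tends to zero at infinity. (Put $\kappa_1=0$ if there are no eigenvalues.) Since $\mathrm{Im}\,g>0$ for $\mathrm{Im}\,z>0$, we have $|\arg Q|\le\pi$. With $\mu=1+\Lambda$, formulas (12) and (14) give

$$\log Q(i\mu)=\frac1\pi\int_{-\kappa_1^2}^\infty\frac{\arg Q(\sqrt{\lambda+i0})}{\lambda+\mu^2}\,d\lambda
\le\frac{\kappa_1^2}{\mu^2-\kappa_1^2}+\frac\Lambda2\int_0^\infty\frac{d\lambda}{\sqrt\lambda\,(\lambda+\mu^2)}<2.$$

All terms of (15) are nonnegative at $k=i\mu$. Hence $U(i\mu)\le e^2$ and $\sum\psi_j^2\le e^2\mu/2$. Harnack's inequality then gives $U(k)\le C/\eta$ for $|k|\le2$.

Now let $B=\prod_j(k-i\kappa_j)/(k+i\kappa_j)$. The functions $BF_\pm/a$ are bounded and analytic in the upper half-plane. By (14) and subharmonicity, $|BF_\pm/a|^2\le2U$. Furthermore,

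$$\mathrm{Re}\,\frac{2ik}{k^2+\kappa^2}=\frac{2\eta(|k|^2-\kappa^2)}{|k^2+\kappa^2|^2}$$

is nonnegative for $\kappa\le|k|$. Thus for $|k|\le2$ and $\eta>0$,

$$\Big|\frac{BF_\pm}{a}\Big|^2\le\min\Big\{\frac C\eta,\ \ 2\,\mathrm{Re}\,Q+C\max_{\kappa_j>|k|}\frac1{|k^2+\kappa_j^2|}\Big\},\tag{16}$$

an empty maximum being zero.

This inequality extends to data satisfying (4), for $|k|$ smaller than every $\kappa_j$. Indeed, the approximating potentials have boundedly many eigenvalues, by the Bargmann bound $1+\int|x||u_0|dx$. By Hurwitz's theorem these converge either to the eigenvalues of $u_0$ or to zero. Those tending to zero contribute factors to $B$ which tend to one, and they eventually drop out of the maximum.

## 5. Comparison with the Initial Potential

We treat two cases together.

* **Case I.** Here $k_0=1$ and $u_0$ is a Schwartz function. Constants depend only on an upper bound for $\Lambda$.
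* **Case II.** Here $k_0=0$, $u_0$ satisfies (4), and there is a bounded solution $H_0\not\equiv0$ of zero energy. Constants may depend on $u_0$.

No constant depends on $x$ or $t$. We work in the half-disc $D=\{|k-k_0|<\varrho,\ \eta\ge0\}$, where $\varrho\le1/2$ is a small constant. In Case II we also require $\varrho\le\kappa_j/2$ for all $j$.

In both cases we write the initial Schrödinger equation as a system

$$Y_y=(ik\sigma_3+V)Y,\tag{17}$$

where $\sigma_1,\sigma_3$ denote the Pauli matrices.

In Case I, apply to $f=f_\pm(y,0,k)$ the substitution

$$Y=\frac12\Big(f+\frac{f'}{ik},\ f-\frac{f'}{ik}\Big)^T.\tag{18}$$

This gives solutions $Y^\pm$ of (17) with $V=\frac{u_0}{2ik}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}$. Put $n=2|u_0|$ and $c_\pm=\Pi=1$.

In Case II this matrix is singular at $k_0$, so we first remove the bound states by Darboux transformations [16]. If $w$ is the logarithmic derivative of the ground state, $\partial_y-w$ leads to the potential $2(w^2-\kappa_1^2)-u_0$. This potential has the same eigenvalues except $-\kappa_1^2$. It is continuous and again satisfies (4), because the Volterra equation gives

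$$|w(y)+\kappa_1|\le C\int_y^\infty e^{-2\kappa_1(s-y)}|u_0(s)|\,ds$$

for large $y$, and similarly at $-\infty$.

Let $\mathcal D$ be the product of the transformations which remove all the bound states. It sends $f_\pm(\cdot,0,k)$ to $c_\pm$ times the new Jost solutions and multiplies Wronskians by $\Pi$, where

$$c_\pm=\prod_j\big(\pm(ik+\kappa_j)\big),\qquad\Pi=\prod_j(k^2+\kappa_j^2).$$

The function $H^\flat=\mathcal DH_0$ is a nonzero bounded solution of zero energy for the final potential $u^\flat$. It therefore has nonzero limits at $\pm\infty$. It has no zeros, since no negative spectrum remains. Also $|(H^\flat)'(y)|\le C\int_y^\infty|u^\flat|$, and similarly at $-\infty$. Hence $v=(H^\flat)'/H^\flat$ is continuous and integrable.

Apply (18) to $f=\mathcal Df_\pm(y,0,k)$, with $f'-vf$ in place of $f'$. This gives solutions $Y^\pm$ of (17) with $V=v\sigma_1$. Put $n=|v|$.

In both cases, for $k\in D$,

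$$\|V\|\le n,\qquad\|V^*\sigma_3+\sigma_3V\|\le C\eta n,\qquad\int n\,dy\le C,\qquad\det(Y^+,Y^-)=a\Pi.$$

Write $Y^\pm=c_\pm e^{\pm iky}\Phi^\pm$. Then $\Phi^+\to(1,0)^T$ at $+\infty$ and $\Phi^-\to(0,1)^T$ at $-\infty$. The Volterra equations for $\Phi^\pm$ show that $|\Phi^\pm|\le\exp\int n$, and that $\Phi^\pm$ are continuous on $D$, including $k=0$ in Case II.

From (17) we get $\partial_y(|\Phi^+_1|^2-|\Phi^+_2|^2)\le C\eta n$ and $\partial_y(|\Phi^-_2|^2-|\Phi^-_1|^2)\ge-C\eta n$. For small $\varrho$ it follows that

$$|\Phi_1^+|^2-|\Phi_2^+|^2\ge\tfrac12,\qquad|\Phi_2^-|^2-|\Phi_1^-|^2\ge\tfrac12.\tag{19}$$

Define

$$p(y,k)=Y_2^+/Y_2^-,\qquad q(y,k)=Y_1^-/Y_1^+.$$

By (19), $|pq|\le\rho$ for a constant $\rho<1$. Since $a\Pi=c_+c_-\Phi_1^+\Phi_2^-(1-pq)$, the function $a$ is continuous on $D$ and $C^{-1}\le|a|\le C$ there.

Equation (17) gives $p_y=V_{21}a\Pi/(Y_2^-)^2$ and $q_y=V_{12}a\Pi/(Y_1^+)^2$. Therefore

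$$|p_y|\le Cn(y)e^{-2\eta y},\quad|q_y|\le Cn(y)e^{2\eta y},\quad p(+\infty,k)=q(-\infty,k)=0.\tag{20}$$

The following fact links these functions to the solutions $f_\pm=f_\pm(x,t,k)$ at time $t$. *For real $k\in D$ and every $y$,*

$$\frac{(f_+-pf_-)(f_--qf_+)}{a(1-pq)}\quad\text{is real and at least }\ C^{-1}|f_+|^2.\tag{21}$$

By continuity it suffices to take $k\ne0$. By (19) there is a unique $\beta\in\mathbb C$ with $f_+=\beta Y_1^++\bar\beta Y_2^+$, and $|f_+|\le C|\beta|$. Relation (11) at time zero reads $Y^-=a\sigma_1\overline{Y^+}+bY^+$. The same relation at time $t$ then gives $f_-=\beta Y_1^-+\bar\beta Y_2^-$. Consequently

$$f_+-pf_-=\frac{\beta a\Pi}{Y_2^-},\qquad f_--qf_+=\frac{\bar\beta a\Pi}{Y_1^+},\qquad1-pq=\frac{a\Pi}{Y_1^+Y_2^-}.$$

The expression in (21) thus equals $\Pi|\beta|^2$, which proves the claim.

Finally, $|B|^{-1}$ and $|k^2+\kappa_j^2|^{-1}$ are bounded on $D$. In Case II this follows from the choice of $\varrho$. In Case I we have $|k^2+\kappa_j^2|\ge1/4$ and $|B|^{-2}\le\prod(1+8\kappa_j)\le e^{4\Lambda}$. So (16) provides a constant $C_0>0$ such that $\widehat Q=Q+C_0$ satisfies

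$$\mathrm{Re}\,\widehat Q\ge1,\qquad|F_\pm|^2\le C|\widehat Q|,\qquad|\widehat Q|\le C/\eta\qquad\text{on }D.\tag{22}$$

Since $|R|^2=1-|a|^{-2}$, (14) also gives a constant $\gamma\in(0,1)$ with

$$|\arg\widehat Q|\le\pi\gamma/2\qquad\text{on }D\cap\mathbb R.\tag{23}$$

## 6. Surfaces Associated with Scattering States and Zero-Energy Resonances

We now prove $|f_+(x,t,k_0)|\le C$ in both cases. Put $r=\varrho/4$ and $N(h)=|\widehat Q(k_0+ih)|$.

**1. Growth towards the real axis.** Write $\arg\widehat Q=\alpha_1+\alpha_2$, where $\alpha_1$ is the Poisson integral of the values on $D\cap\mathbb R$, extended by zero. By (23) and the Schwarz–Pick lemma, $|\nabla\alpha_1|\le\gamma/\eta$. The harmonic function $\alpha_2$ is bounded by $\pi$ and vanishes on $D\cap\mathbb R$. By reflection, its gradient is bounded for $|k-k_0|\le\varrho/2$.

Hence $|(\log\widehat Q)'|\le\gamma/\eta+C$ there. Integrating first vertically and then horizontally, we find

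$$|\widehat Q(\xi+i\eta)|\le C(\ell/\eta)^\gamma N(\ell)\qquad\text{if }|\xi-k_0|\le\ell,\quad 0<\eta\le\ell\le r.\tag{24}$$

**2. An extension which is real on the axis.** Set

$$y(\xi)=x+12t\xi^2,\qquad\delta=\begin{cases}r(1+|t|)^{-1/2}&\text{in Case I},\\ r(1+|t|)^{-1/3}&\text{in Case II}.\end{cases}$$

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Define on $D$

$$P=\chi(\eta/\delta)\,e^{-2i\theta}p(y(\xi),k),\qquad S=\chi(\eta/\delta)\,e^{2i\theta}q(y(\xi),k),$$

$$G=\frac{(F_+-PF_-)(F_--SF_+)}{a(1-PS)}.\tag{25}$$

Then $G=Q$ for $\eta\ge\delta$. By (21), $G$ is real on the axis, so $G(\bar k)=\overline{G(k)}$ extends it continuously to the full disc.

We have $\mathrm{Im}\,\theta=\eta y(\xi)-4t\eta^3$ and $|t|\delta^3\le1$. For $0\le\eta\le\delta$, (20) therefore gives

$$|e^{-2i\theta}p(y(\xi),k)|+|e^{2i\theta}q(y(\xi),k)|\le C\int n(s)e^{-2\eta|s-y(\xi)|}ds.$$

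Thus $P$ and $S$ are bounded, and $|PS|\le\rho$.

The operator $\bar\partial=\frac12(\partial_\xi+i\partial_\eta)$ acts in (25) only through $y(\xi)$ and $\chi$. From (20) and (22) we obtain, for $\eta>0$,

$$|G|\le C|\widehat Q|,\qquad|\bar\partial G|\le C\,m(\xi)\,\mathbf 1_{\eta\le\delta}\,|\widehat Q|,\tag{26}$$

where

$$m(\xi)=n(y(\xi))\,|y'(\xi)|+\frac1\delta\int n(s)e^{-\delta|s-y(\xi)|}ds.$$

On $I=[k_0-r,k_0+r]$ this function satisfies

$$\int_Im\,d\xi\le C.\tag{27}$$

Indeed, the first term contributes at most $2\int n$. For the second it suffices to show that $\int_Ie^{-\delta|s-y(\xi)|}d\xi\le C\delta$ uniformly in $s$. This is clear for $|t|\le1$, so let $|t|>1$.

* In Case I, $|y'|\ge12|t|$ on $I$. The integral is at most $C/(\delta|t|)\le C\delta$.
* In Case II, $\sup_{c\in\mathbb R}\int e^{-|c-\xi^2|}d\xi<\infty$. By rescaling, the integral is at most $C(\delta|t|)^{-1/2}\le C\delta$.

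**3. The bound at height $\delta$.** Let $2\delta\le h\le r/2$. Apply the Cauchy–Pompeiu formula to $G$ on the square $|\xi-k_0|,|\eta|\le r$ at the point $k_0+ih$, where $G=Q$.

The boundary integral is bounded, by (24) with $\ell=r$, because $\gamma<1$ and $N(r)\le C$.

In the area integral $|\eta|\le\delta$. Put $\ell(\xi)=\max(|\xi-k_0|,h)$. Then $|k-k_0-ih|\ge\ell/2$, while (24) gives $\int_0^\delta|\widehat Q|\,d\eta\le C\ell^\gamma\delta^{1-\gamma}N(\ell)$. By (26) and (27),

$$N(h)\le C+C\int_Im(\xi)\Big(\frac\delta{\ell(\xi)}\Big)^{1-\gamma}N(\ell(\xi))\,d\xi\le C+C_1\Big(\frac\delta h\Big)^{1-\gamma}\sup_{[h,r]}N.\tag{28}$$

For $r/2\le h\le r$ we have $N(h)\le C$ by (22).

Fix $L\ge2$ with $C_1L^{\gamma-1}\le1/2$. If $L\delta\le r$, take the supremum over $h\in[L\delta,r]$, which is finite, and absorb the last term of (28). This gives $N(L\delta)\le C$, and then $N(\delta)\le C$ by (24). If $L\delta>r$, the bound $N(\delta)\le C$ follows directly from (22).

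**4. The bound on the axis.** For $|k-k_0|<\delta$, define $G_0$ as in (25), with $\chi$ replaced by $1$ and $y(\xi)$ by the constant $y(k_0)$. In this disc

$$\theta(k)-\theta(k_0)-y(k_0)(k-k_0)=12tk_0(k-k_0)^2+4t(k-k_0)^3$$

is bounded. So the new $P$ and $S$ are again bounded, by (20).

The function $G_0$ is analytic in the upper half-disc and real on the axis. It therefore extends analytically to the disc. By (22) and (24), $|G_0|\le C(\delta/|\eta|)^\gamma N(\delta)$. The mean value property and (21) now give

$$|f_+(x,t,k_0)|^2\le CG_0(k_0)\le CN(\delta)\le C.\tag{29}$$

In Case I the constant depends only on a bound for $\Lambda$. By approximation and scaling, $|f_+(x,t,k)|\le\mathcal C(\|u_0\|_1/k)$ for all $u_0\in L^1\cap W^{4,2}$ and $k>0$. Every real solution of (2) with $E=k^2$ has the form $H=\mathrm{Re}(\alpha f_+)$, and $|\alpha|=\limsup_{x\to\infty}|H_0|$. This proves (b).

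In Case II, $H$ is a constant multiple of $f_+(x,t,0)$, so it is bounded by (29). In view of (8) and Section 3, the "if" part of (a) is now proved at every energy.

## 7. Breakdown of Surfaces with a Conical End

It remains to prove (c), which also completes (a). Let $E=0$ and let $H_0$ be unbounded. Under (4), $H_0'$ has finite limits at $\pm\infty$, and they are not both zero. So the initial surface is regular for small $A$ and has a conical end. By reflection we may assume $H_0'(-\infty)\ne0$.

We first show that a fixed amount of curvature travels into this end. *After a scaling, there is $c>0$ such that*

$$\|u(\cdot,t)\|_{L^2(-\infty,-|t|)}\ge c\tag{30}$$

*for all large positive $t$ if $b\not\equiv0$, and for all large negative $t$ if $b\equiv0$.*

If $b\equiv0$, then $u_0\not\equiv0$ is a Bargmann potential [17] and $u$ is a multi-soliton solution. Scale so that $\kappa_1=1$. As $t\to-\infty$, one soliton is centered at $4t+O(1)$ (see [7]), which gives (30).

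If $b\not\equiv0$, scale so that $b(1)\ne0$. Choose $\omega\in C_c^\infty(3/4,5/4)$ with $\int\omega a\bar b\,dk\ne0$. Then (30) follows from

$$\Big|\int\omega a\bar b\,dk\Big|\le\frac Ct+C\|u(\cdot,t)\|_{L^2(-\infty,-t)}\qquad(t>0).\tag{31}$$

We prove (31) for Schwartz data, with $C$ depending only on $\omega$ and on bounds for $\Lambda$ and $\|u_0\|_2$. The general case follows by approximation.

Form $Y^\pm$ by (18), now from $f_\pm$ at time $t$ and at the point $x=-t$. By Section 6, (7) and (11), these vectors are bounded for $k\in\operatorname{supp}\omega$. There we also have $Y^+=a\sigma_1\overline{Y^-}-\bar bY^-$ and $|Y_2^-|^2-|Y_1^-|^2=1$. Multiplying out, we get

$$|Y_1^+Y_2^++a\bar b|\le C|Y_1^-|.\tag{32}$$

For a real potential $V_0\in L^1\cap L^2$ with coefficient $a_0$, the Zakharov–Faddeev trace formula [19] implies

$$\frac8\pi\int_{\mathbb R} k^2\log|a_0|\,dk\le\|V_0\|_2^2.$$

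(The inequality passes from smooth potentials to $L^1\cap L^2$ by Fatou's lemma.) For $V_0=u(\cdot,t)\mathbf 1_{(-\infty,-t)}$ we have $|a_0|=|Y_2^-|$. Since $|Y_1^-|^2\le C\log|Y_2^-|$ on $\operatorname{supp}\omega$, it follows that

$$\int|\omega|\,|Y_1^-|\,dk\le C\|u(\cdot,t)\|_{L^2(-\infty,-t)}.\tag{33}$$

On the other hand, $Y_1^+Y_2^+=(f_+^2+f_{+,x}^2/k^2)/4$ is analytic for $\eta>0$. For $|\xi-1|\le1/4$ and $0<\eta\le1/4$, it is bounded by $C\eta^{-1}e^{-2\,\mathrm{Im}\,\theta}$, by (7), (12) and (16). In this rectangle

$$\mathrm{Im}\,\theta=\eta t(12\xi^2-1-4\eta^2)\ge5\eta t.$$

Extend $\omega$ by $(\omega(\xi)+i\eta\omega'(\xi))\chi(4\eta)$, whose $\bar\partial$ derivative is $O(\eta)$. Stokes' theorem gives $|\int\omega Y_1^+Y_2^+dk|\le C/t$. Together with (32) and (33), this proves (31).

We next show that a small slope keeps the end wide. Take $t$ as in (30), and let $M>0$ be the supremum of $|H_x|$ over all $x$ and all times between $0$ and $t$. We may assume $M\le|t|^{1/2}$, since otherwise (6) holds.

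Fix $x_1\le-|t|/2$. For large $|t|$ we have

$$h:=|H_0(x_1)|\ge c|x_1|,\qquad\lambda:=\frac h{16M}\ge c|t|^{1/2}.$$

Choose $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$ and $\int\phi=1$, and put

$$J(\tau)=\int H(x_1+\lambda s,\tau)^2\phi(s)\,ds.$$

The bound on the slope gives $\big|\sqrt{J(\tau)}-|H(x_1,\tau)|\big|\le h/16$. It also gives $H^2\le C(J+h^2)$ on the interval of integration. By (9),

$$|J'|=\Big|\lambda^{-3}\int H^2\phi'''ds-6\lambda^{-1}\int H_x^2\phi'\,ds\Big|\le C\lambda^{-3}(J+h^2).$$

Here $|t|\lambda^{-3}\le C|t|^{-1/2}$. Gronwall's inequality therefore gives $J(t)=J(0)+o(1)h^2$ as $|t|\to\infty$, uniformly in $x_1$. Hence $|H(x_1,t)|\ge h/2$ for large $|t|$.

Consequently $w=H_x/H$ satisfies $|w(x,t)|\le CM/|x|$ for $x\le-|t|/2$. Its $L^2$ norm on this half-line is at most $CM|t|^{-1/2}$, and $u=w_x+w^2$ there.

Let $0\le\zeta\le1$ equal $1$ for $x\le-|t|$ and $0$ for $x\ge-|t|+1$, with $|\zeta'|\le2$. Using (30), the uniform $W^{1,2}$ bound on $u$, and $M\le|t|^{1/2}$, we obtain

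$$c^2\le\int\zeta u^2dx=-\int(\zeta u)_xw\,dx+\int\zeta uw^2dx\le CM|t|^{-1/2}.$$

This proves (6) and completes the proof of the Theorem. In particular, for small $A$ the square root in (3) becomes imaginary at some point at a time $|t|\le CA^{-2}$.

## 8. The Catenoid and the Soliton Surfaces of Zero Energy

**1.** The catenoid has $H_0=\sqrt{1+x^2}$, $E=0$ and $u_0=(1+x^2)^{-2}$. This potential satisfies (4). It is positive, so it is not a Bargmann potential and $b\not\equiv0$. Both ends are conical. By Section 7 and reflection, the surface breaks down in both directions of time, whatever the amplitude.

**2.** For the soliton $u=-2\cosh^{-2}(x-4t)$ and $E=0$, the system (2) has the solutions

$$H_1=\tanh(x-4t),\qquad H_2=x\tanh(x-4t)-1.$$

The first is the zero-energy surface of [1]. It has cylindrical ends, and every $A<1$ is admissible. The second has conical ends and $H_{2,x}(4t,t)=4t$, so no amplitude is admissible. The two surfaces have the same Gaussian curvature at all times, so the curvature alone does not decide global regularity.

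The second example also shows that the slope can grow faster than (6) requires. We do not prove a matching upper bound for the catenoid.
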